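# A short proof that the lattice of transformation monoids is universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinsker and Shelah proved that the closed sublattices of the lattice of transformation monoids on an infinite set of cardinality $\lambda$ are exactly the algebraic lattices with at most $2^\lambda$ compact elements. We give a short, self-contained proof based on one explicit action on words. In a separate section we adapt the action to realize every such lattice as an interval, which answers two problems of Goldstern and Pinsker.

## 1. Introduction

Let $\lambda$ be an infinite cardinal, and let $\mathrm{Mon}(\lambda)$ be the lattice of submonoids of $(\lambda^\lambda,\circ,\mathrm{id})$. An element $c$ of a complete lattice is *compact* if $c\le\bigvee X$ implies $c\le\bigvee X'$ for some finite $X'\subseteq X$. A complete lattice is *algebraic* if every element is a join of compact elements. A *closed sublattice* is a non-empty subset closed under all non-empty joins and meets.

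**Theorem 1 (Pinsker–Shelah [5]).** *Up to isomorphism, the closed sublattices of $\mathrm{Mon}(\lambda)$ are precisely the algebraic lattices with at most $2^\lambda$ compact elements. The embedding of such a lattice can be chosen to preserve the least element.*

**Previous work.** Every lattice embeds in a subgroup lattice (Whitman [10]), and in the subsemigroup lattice of a commutative cancellative semigroup (Repnitskii [6], with a direct proof by Semenova [7]). These results do not address the main constraint in Theorem 1, that $2^\lambda$ compact elements must be represented on only $\lambda$ points. Pinsker [4] achieved this bound for the larger lattice of clones.

To my knowledge, the only previous proof of Theorem 1 is that of [5]. It starts with an independent family of $2^\lambda$ sets. From it, a system of commuting permutations indexed by a $2^\lambda$-branching tree is built and shown to be an "independent composition engine". The tree is then labelled with compact elements so that, at every node with label $c$, every inequality $c\le a\vee b$ is witnessed by a pair of successors.

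**What is new.** The proof in Section 2 needs no independent family, no tree and no recursive labelling, and it cites no auxiliary theorem. There is one map for each nonzero compact element and one for each inequality $c\le a\vee b$. All these maps are given by a single formula. The independence argument is replaced by the observation that a reduced word, acting on the empty word, writes a copy of itself. The monoids of [5] have the additional feature of consisting of commuting permutations. This is not part of the theorem, and ours do not share it.

Section 3, which is not needed for Theorem 1, uses the same method to prove a result left open in [3, 5].

**Theorem 2.** *Every algebraic lattice with at most $2^\lambda$ compact elements is isomorphic to an interval of $\mathrm{Mon}(\lambda)$.*

**Sources of the ideas.** One auxiliary operation for each inequality $c\le a\vee b$ is used in [4], where the operation is ternary. Meets are handled through reduced words, as in [5]. Separating subsets of $\lambda$ by their traces on finite sets is the device behind Hausdorff's construction of independent families and de Bruijn's embedding theorems [2]; see Bergman [1]. Proving uniqueness of normal forms by acting on words is van der Waerden's trick [9].

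## 2. Proof of Theorem 1

We write $X^*$ for the monoid of words over an alphabet $X$, and $\varepsilon$ for the empty word. A *factor* of a word is a block of consecutive letters.

Let $L$ be an algebraic lattice with at most $2^\lambda$ compact elements. Let $C$ be its set of nonzero compact elements, which is closed under binary joins. Introduce a set of new letters
$$R=\{[c;a,b] : a,b,c\in C,\ c\le a\vee b\}.$$
A *reduction* of a word over $C\cup R$ replaces a factor according to the rule
$$[c;a,b]\,a\,b\ \longrightarrow\ c .$$
A word is *reduced* if no reduction applies. Reductions shorten words, so every word can be brought to a reduced one.

### The action

**Lemma.** *There are a set $\Omega$ of cardinality $\lambda$ and a monoid homomorphism $u\mapsto f_u$ from $(C\cup R)^*$ to $\Omega^\Omega$ such that*

1. *reducing $u$ does not change $f_u$;*
2. *distinct reduced words give distinct maps.*

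*Proof.* Choose pairwise distinct sets $A_c\subseteq\lambda$ for $c\in C$. Let $S$ be the set of finite subsets of $\lambda$, and put
$$\Omega=S\times (S\sqcup S^3)^*,$$
so that $|\Omega|=\lambda$. For $s\in S$, define the *trace* of a letter by
$$c^s=A_c\cap s\in S,\qquad [c;a,b]^s=(c^s,a^s,b^s)\in S^3,$$
and the trace $u^s$ of a word letter by letter. For $\sigma\in C\cup R$ define
$$
f_\sigma(s,w)=
\begin{cases}
(s,\ c^s w') & \text{if } \sigma=[c;a,b] \text{ and } w=a^s b^s w',\\
(s,\ \sigma^s w) & \text{otherwise.}
\end{cases}
$$
Put $f_{\sigma_1\cdots\sigma_n}=f_{\sigma_1}\circ\cdots\circ f_{\sigma_n}$ and $f_\varepsilon=\mathrm{id}$. Property 1 holds because
$$f_{[c;a,b]ab}(s,w)=f_{[c;a,b]}(s,a^sb^sw)=(s,c^sw)=f_c(s,w).$$

For property 2, let $u\ne v$ be reduced. Only finitely many elements of $C$ occur in $u$ and $v$, either as letters or inside brackets. Choose $s\in S$ containing a point of $A_a\mathbin{\triangle}A_b$ for every two distinct such elements $a,b$. These elements then have distinct traces, so $u^s\ne v^s$.

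Compute $f_u(s,\varepsilon)$ by reading $u$ from right to left. The first case of the definition never applies. Indeed, its first application would require a factor $[c;a,b]\,\tau\,\tau'$ of $u$ with $\tau^s=a^s$ and $(\tau')^s=b^s$. By the choice of $s$ this forces $\tau=a$ and $\tau'=b$, but $u$ is reduced. The same holds for $v$, and therefore
$$f_u(s,\varepsilon)=(s,u^s)\ne(s,v^s)=f_v(s,\varepsilon).\qquad\square$$

### The embedding

Identify $\Omega$ with $\lambda$. For $x\in L$, let $W_x$ be the set of words over $R\cup\{c\in C:c\le x\}$ that do not end in a letter of $R$, including $\varepsilon$. This set is closed under concatenation, so
$$M_x=\{f_u:u\in W_x\}$$
is a transformation monoid. Clearly $M_x$ increases with $x$, and $M_0=\{\mathrm{id}\}$.

The set $W_x$ is also closed under reductions, since $a,b\le x$ and $c\le a\vee b$ imply $c\le x$. So every member of $M_x$ is given by a reduced word in $W_x$, and the Lemma yields
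$$f_u\in M_x\iff u\in W_x\qquad\text{for every reduced word } u. \tag{$*$}$$

*Injectivity.* By $(*)$, for $c\in C$ we have $f_c\in M_x$ if and only if $c\le x$. Since $x$ is the join of these $c$, the monoid $M_x$ determines $x$.

*Meets.* For a non-empty family $(x_i)$ we have $\bigcap_i W_{x_i}=W_{\bigwedge_i x_i}$. By $(*)$, it follows that $\bigcap_i M_{x_i}=M_{\bigwedge_i x_i}$.

*Joins.* Let $x=\bigvee_i x_i$, and let $N\subseteq M_x$ be the monoid generated by the $M_{x_i}$. Put
$$D=\{c\in C: f_{\rho c}\in N\text{ for all }\rho\in R^*\}.$$
If $a,b\in D$ and $c\in C$ satisfies $c\le a\vee b$, then $c\in D$, because
$$f_{\rho c}=f_{\rho[c;a,b]a}\circ f_b\in N.$$
Thus $D$ is closed under binary joins and is downward closed in $C$. It contains every element of $C$ below some $x_i$, so $x\le\bigvee D$. By compactness, $D$ contains every $c\in C$ with $c\le x$. Each word in $W_x$ is a product of words $\rho c$ with $\rho\in R^*$ and $c\le x$. Hence $M_x=N$.

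So $x\mapsto M_x$ is an isomorphism onto a closed sublattice of $\mathrm{Mon}(\lambda)$, and it preserves the least element.

### The converse

This direction is standard. Let $K$ be a closed sublattice of $\mathrm{Mon}(\lambda)$, with greatest element $T$. For finite $F\subseteq T$, let $K_F$ be the least member of $K$ containing $F$. It is compact in $K$: if $F$ lies in the monoid generated by a family of monoids, then it lies in the monoid generated by finitely many of them. Every $M\in K$ is the directed union of the $K_F$ with $F\subseteq M$ finite. Hence $K$ is algebraic, and each of its compact elements is some $K_F$. There are at most $\lambda^\lambda=2^\lambda$ choices of $F$. This completes the proof of Theorem 1. $\blacksquare$

## 3. A supplement: intervals

To prove Theorem 2, we let the auxiliary letters consume an arbitrary reduced word in place of $ab$. We keep $L$, $C$, $S$ and the traces $c^s$, and redefine the remaining notation.

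**Letters.** The letters of *rank* $0$ are the elements of $C$. The *value* $\|u\|\in L$ of a word $u$ is the join of its letters of rank $0$; symbols inside brackets do not count. Recursively, the letters of rank $n\ge1$ are

- a marker $\#_n$, and
- a letter $[c;u]_n$ for every reduced word $u$ in letters of rank less than $n$ and every $c\in C$ with $c\le\|u\|$.

The reductions are now
$$[c;u]_n\,u\,\#_n\ \longrightarrow\ c .$$
Whether a word in letters of rank less than $n$ is reduced depends only on the earlier stages, so the recursion is well defined. Reductions shorten words and never increase their value.

**The action.** Define a second alphabet $\Gamma$ as follows. Its letters of rank $0$ are the elements of $S$. Its letters of rank $n\ge1$ are $\#_n$ and all symbols $[z;w]_n$, where $z\in S$ and $w$ is any word in letters of $\Gamma$ of rank less than $n$. Then $\Omega=S\times\Gamma^*$ has cardinality $\lambda$. Extend traces recursively by $(\#_n)^s=\#_n$ and $([c;u]_n)^s=[c^s;u^s]_n$. Traces preserve rank.

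By induction on rank we define injective maps $f_\sigma:\Omega\to\Omega$ that fix the first coordinate. As before, $f_u$ denotes the composite along a word $u$. If $\sigma$ is a marker or belongs to $C$, put $f_\sigma(s,w)=(s,\sigma^sw)$. If $\sigma=[c;u]_n$, put
$$
f_\sigma(s,w)=
\begin{cases}
(s,\ c^sw') & \text{if } (s,w)=f_{u\#_n}(s,w')\text{ for some }w',\\
(s,\ \sigma^s w)&\text{otherwise.}
\end{cases}
$$
This is well defined because $f_{u\#_n}$ is injective. It is injective because it is so within each case, and the two cases produce different first letters. By construction $f_{\sigma u\#_n}=f_c$, so reductions do not change the map given by a word.

**Distinct reduced words give distinct maps.** Given two distinct reduced words, take a finite set $\Delta$ that contains their letters and, with each $[c;u]_n$, also contains $c$ and the letters of $u$. Choose $s\in S$ so that the trace is injective on $\Delta\cap C$. By induction on rank, it is injective on $\Delta$. It therefore suffices to prove the following claim and take $w=\varepsilon$. The rank of a word means the largest rank of its letters, or $0$ for the empty word.

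*Claim.* If $v\in\Delta^*$ is reduced, and $w\in\Gamma^*$ is empty or begins with a letter of rank greater than that of $v$, then $f_v(s,w)=(s,v^sw)$.

We use induction on the rank of $v$ and, for fixed rank, on its length. The case $v=\varepsilon$ is trivial, so let $v=\sigma v'$. By induction, $f_{v'}(s,w)=(s,(v')^sw)$. The claim can fail only if $\sigma=[c;u]_n$ and, for some $w'$,
$$(s,(v')^sw)=f_u(s,\#_nw')=(s,u^s\#_nw').$$
The last equality is the induction hypothesis for $u$, which has smaller rank than $v$. All letters of $u^s\#_n$ have rank at most $n$, whereas $w$ is empty or begins with a letter of rank greater than $n$. So $u^s\#_n$ is a prefix of $(v')^s$. By the choice of $s$, the word $u\#_n$ is a prefix of $v'$. This contradicts the assumption that $v$ is reduced, and proves the claim.

**The interval.** For $x\in L$, let $M_x=\{f_u:\|u\|\le x\}$. This is a monoid, and each of its members is given by a reduced word of value at most $x$. Since reduced representatives are unique, $f_c\in M_x$ if and only if $c\le x$. Thus $x\mapsto M_x$ is an order embedding of $L$ into the interval $[M_0,M_1]$. We show that it is onto.

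Let $M$ be a monoid with $M_0\subseteq M\subseteq M_1$, and put $x=\bigvee\{c\in C:f_c\in M\}$. For a reduced word $u$ and $c\in C$,
$$f_u\in M\ \text{ and }\ c\le\|u\|\quad\Longrightarrow\quad f_c\in M. \tag{$**$}$$
Indeed, for $n$ greater than the rank of $u$ we have $f_c=f_{[c;u]_n}\circ f_u\circ f_{\#_n}$, and the two outer factors lie in $M_0$.

Every member of $M$ is $f_u$ for some reduced $u$. Applying $(**)$ to each letter $c\in C$ of $u$ gives $\|u\|\le x$. Hence $M\subseteq M_x$.

Conversely, let $c\in C$ with $c\le x$. By compactness, $c\le c_1\vee\dots\vee c_k$ for some $c_j\in C$ with $f_{c_j}\in M$. Applying $(**)$ to the reduced word $c_1\cdots c_k$ gives $f_c\in M$. These maps $f_c$, together with $M_0$, generate $M_x$. So $M=M_x$, which proves Theorem 2. $\blacksquare$

Theorem 2 answers Problem B of Goldstern and Pinsker [3]. The clones of essentially unary operations form an interval of the clone lattice on $\lambda$ that is isomorphic to $\mathrm{Mon}(\lambda)$. Hence every algebraic lattice with at most $2^\lambda$ compact elements is also an interval of the clone lattice, which answers their Problem A.
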